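\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of generalized Strichartz estimates]{A short proof of the generalized Strichartz estimates for the massive Dirac equation with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

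\begin{abstract}
Cacciafesta, Danesi and S\'er\'e obtained generalized Strichartz estimates for the massive Dirac equation in the free case, in a $2d$ Aharonov-Bohm field and, for positive energies, in a $3d$ repulsive Coulomb potential. Their argument rests on uniform pointwise bounds for Bessel and confluent hypergeometric functions. We give one elementary proof for the three models, in which these bounds are replaced by the monotonicity of the energy of a scalar ODE. The proof covers all charges $-1<\nu<0$ and all fluxes $0<\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

A potential that is homogeneous of degree $-1$ scales like the massless Dirac operator, so its effect on dispersion is not of lower order. The two basic examples are the Aharonov-Bohm and the Coulomb potentials. For zero mass, generalized Strichartz estimates were proved in \cite{CYZ} for the former and in \cite{CSZ,Dan} for the latter. Cacciafesta, Danesi and S\'er\'e \cite{CDS} extended them to positive mass. Time decay and further Strichartz estimates for the massive Aharonov-Bohm model were then obtained in \cite{CDYZ}. For the massive Coulomb model we know of no proof other than the one in \cite{CDS}.

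The hard step of \cite{CDS} is a pointwise bound on the generalized eigenfunctions which is uniform in angular momentum and energy and resolves the turning point. In the Coulomb case it is derived from an integral representation of ${}_1F_1$, using Stirling's formula, contour deformations and the steepest descent analysis of \cite{CSZ}.

The aim of this paper is to show that much cruder information is enough, and that it can be read off the differential equation. In all three models the radial eigenvalue problem reduces to
\[
y''=(U-1)y,\qquad U(\rho)=\frac{\gamma(\gamma+1)}{\rho^2}+\frac{2\eta}{\rho},\qquad \gamma,\eta\ge0 .
\]
As $U$ is nonincreasing, the energy $Q=y'^2+(1-U)y^2$ is nondecreasing. It is therefore bounded by its value at infinity, which the spectral normalization fixes to be $1$. Moreover $(\rho Q)'\ge y^2+y'^2$, so the mean of $y^2+y'^2$ over any interval $(0,R)$ is at most $1$, whatever $\gamma$ and $\eta$ are. This takes the place of the turning point analysis.

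\medskip

Let us define the models. We consider the flow $e^{itH}u_0$, where $m>0$ and $H$ is one of the following operators:
\begin{itemize}
\item the free operator, $\D=-i\sigma\cdot\nabla+m\sigma_3$ on $L^2(\R^2;\C^2)$ or $\D=-i\boldsymbol\alpha\cdot\nabla+m\boldsymbol\beta$ on $L^2(\R^3;\C^4)$;
\item $\D_{AB}=\sigma\cdot(i\nabla+A)+m\sigma_3$ on $\R^2$, with $A(x)=\alpha|x|^{-2}(-x_2,x_1)$ and $0<\alpha<1$;
\item $\D_{DC}=\D-\nu/|x|$ on $\R^3$, with $-1<\nu<0$.
\end{itemize}
Here $\sigma=(\sigma_1,\sigma_2)$ and $\sigma_3$ are the Pauli matrices, and $\boldsymbol\alpha,\boldsymbol\beta$ are the Dirac matrices. The space dimension is denoted by $n$.

\subsection{Preliminaries: partial wave decomposition}\label{pw}
There is an orthonormal basis $\{\Xi_k^\pm\}$ of spinors on $\mathbb S^{n-1}$ such that, if
\begin{equation}\label{dec}
u(r\theta)=r^{-\frac{n-1}2}\sum_k\big(v_{k,1}(r)\,\Xi_k^+(\theta)+v_{k,2}(r)\,\Xi_k^-(\theta)\big),
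\end{equation}
then $H$ acts on each $v_k\in L^2((0,\infty),dr;\C^2)$ as
\begin{equation}\label{rad}
d=d^0+\mu\sigma_3,\qquad
d^0=\begin{pmatrix} a/r&-\partial_r+\kappa/r\\ \partial_r+\kappa/r& a/r\end{pmatrix},
\end{equation}
with $\mu=m$ and the following parameters.
\begin{itemize}
\item {\bf Case $n=2$.} We have $k\in\Z$, $\kappa=\alpha-k-\frac12$ and $a=0$. This is a direct computation with $\sqrt{2\pi}\,\Xi_k^+=(e^{ik\theta},0)$ and $\sqrt{2\pi}\,\Xi_k^-=(0,ie^{i(k+1)\theta})$. For $\D$, set $\alpha=0$ and change the sign of $\Xi_k^-$.
\item {\bf Case $n=3$.} We have $\kappa=k\in\Z\setminus\{0\}$, each value being repeated $2|k|$ times, and $a=-\nu$. For $\D$, set $\nu=0$. See \cite[Section 4.6]{Th}.
\end{itemize}
We write $P_{rad}$ for the projection onto $k=0$ if $n=2$, and onto $k=\pm1$ if $n=3$.

Set $\gamma=\sqrt{\kappa^2-a^2}$. If $\gamma\ge\frac12$, then $d$ is essentially self-adjoint on $C_c^\infty(0,\infty)$. If $0<\gamma<\frac12$, the elements of the maximal domain have the form $c_+r^\gamma+c_-r^{-\gamma}+o(r^{1/2})$ at the origin, and the \emph{distinguished} extension is given by $c_-=0$; see \cite[Theorems 1.1, 1.2 and Proposition 1.7]{CP} and \cite[Section 2.1]{CDYZ}. The value $\gamma=0$ occurs only for $\alpha=\frac12$ and $k=0$. There we allow either of the boundary conditions $v_1(0)=0$ and $v_2(0)=0$. These realizations, which include those of \cite{CDS}, are used throughout.

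\subsection{Main results}

{\bf Functional setting and notations.} We put $\Lambda=(H^2-m^2)^{1/2}$ on the spectral subspace $\{|H|\ge m\}$, and write $\chi_I$ for the characteristic function of $I$. A pair $(p,q)$ is \emph{admissible} if
\begin{equation}\label{adm}
2\le p\le\infty,\quad 2\le q<\infty,\quad \frac1p+\frac{n-1}q<\frac{n-1}2,\qquad\text{or}\quad (p,q)=(\infty,2).
\end{equation}
In each model we prove, for $u_0\in L^2$, the estimate
\begin{equation}\label{main}
\|e^{itH}u_0\|_{L^p_tL^q_{r^{n-1}dr}L^2_\theta}\le C\,\big\||H|^{\frac1p}\Lambda^{s}u_0\big\|_{L^2},\qquad s=\frac n2-\frac2p-\frac nq,
\end{equation}
with $C$ independent of $u_0$ and $m$.

\begin{theorem}[Free case]\label{free}
Let $n=2,3$ and $H=\D$. Then \eqref{main} holds for every admissible pair.
\end{theorem}

\begin{theorem}[Aharonov-Bohm field]\label{AB}
Let $H=\D_{AB}$ with $0<\alpha<1$. Then \eqref{main} holds for every admissible pair with
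\[
q<q(\alpha)=\frac2{\min\{\alpha,1-\alpha\}}.
\]
If $P_{rad}u_0=0$, it holds for every admissible pair.
\end{theorem}

\begin{theorem}[Repulsive Coulomb potential]\label{DC}
Let $H=\D_{DC}$ with $-1<\nu<0$, and let $u_0=\chi_{[m,\infty)}(H)u_0$. Then \eqref{main} holds for every admissible pair with
\[
q<q(\nu)=\frac3{1-\sqrt{1-\nu^2}}.
\]
If $P_{rad}u_0=0$, it holds for every admissible pair.
\end{theorem}

\begin{remark}\label{reading}
Let $u_0^{low}=\chi_{[m,m+1]}(|H|)u_0$ and $u_0^{high}=u_0-u_0^{low}$. For fixed $m$, \eqref{main} is equivalent to the two estimates
\begin{equation}\label{lowhigh}
\begin{aligned}
\|e^{itH}u_0^{low}\|_{L^p_tL^q_{r^{n-1}dr}L^2_\theta}&\le C\|\Lambda^{\frac n2-\frac2p-\frac nq}u_0^{low}\|_{L^2},\\
\|e^{itH}u_0^{high}\|_{L^p_tL^q_{r^{n-1}dr}L^2_\theta}&\le C\||H|^{\frac n2-\frac1p-\frac nq}u_0^{high}\|_{L^2}.
\end{aligned}
\end{equation}
These are the estimates of \cite[Theorems 1.1--1.3]{CDS}. Two points in the printed statements need care.

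(i) The low energy norm is denoted there by $H^s$, but the proof evaluates it with powers of the momentum, as in \eqref{lowhigh}. Read as an inhomogeneous norm, it is equivalent to $\|u_0^{low}\|_{L^2}$. That version follows from \eqref{lowhigh} when $s\ge0$, hence always if $n=2$. If $n=3$ it is false on part of the range, both for $\D$ and for $\D_{DC}$.

(ii) Theorem 1.3 of \cite{CDS} is printed with the two-dimensional exponents $1-\frac2p-\frac2q$ and $1-\frac1p-\frac2q$. At low energy, lowering the power of $\Lambda$ only weakens \eqref{lowhigh}. At high energy this is a misprint, since the exponent in \eqref{lowhigh} cannot be lowered.

The counterexamples are given in Subsection \ref{examples}.
\end{remark}

\begin{remark}
Our ranges contain those of \cite{CDS}. In the Coulomb case that paper assumes $\nu>-\sqrt{15}/4$. In the Aharonov-Bohm case it assumes $q<q(\alpha)$ and $\frac cp+\frac1q<\frac12$, where $c=\frac{(q(\alpha)-2)^2}{q(\alpha)(q(\alpha)-4)}>1$; for $\alpha=\frac12$ only the pair $(\infty,2)$ is left. For the component $P_{rad}u_0$ and $\alpha\ne\frac12$, the range of Theorem \ref{AB} was already reached in \cite[Theorem 1.4]{CDYZ}.
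\end{remark}

\begin{remark}
The tools we combine are classical. The reduction of the Dirac-Coulomb system to a Schr\"odinger equation by a constant matrix goes back to \cite{MG,Bie}; see also \cite{Suk}, and \cite{CP} for its use in describing domains. The function $Q$ is of Sonin type \cite[\S7.31]{Sz}, and the formula for $(\rho Q)'$ is a radial Rellich-Morawetz identity. Chung \cite{Ch} used a related monotone quantity to bound Coulomb wave functions beyond the turning point. For the use of local energy and trace estimates to derive Strichartz estimates, see \cite{FW,JWY}. The eigenfunction transform and the final dyadic summation are as in \cite{CSZ,Dan,CDS}. Our contribution is the observation that the elementary Lemmas \ref{ode} and \ref{sob} supply all the uniformity that this scheme needs.
\end{remark}

{\bf Plan of the paper.} Section \ref{radsec} proves an estimate for the operator \eqref{rad} which is uniform in its parameters. Section \ref{models} deduces the three theorems. The appendix contains the proof of the ODE lemma, a proof of the classical eigenfunction expansion, and the examples for Remark \ref{reading}.

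\section{The radial flow}\label{radsec}

The substitution $(v_1,v_2)\mapsto(v_2,-v_1)$ preserves $|v(r)|$ and changes $(\kappa,\mu)$ into $(-\kappa,-\mu)$. We may thus assume that
\[
\kappa\ge0,\qquad \mu=\pm m,\qquad 0\le a\le a_0\kappa\quad\text{for a fixed }a_0<1,
\]
and that the boundary condition is $v_1(0)=0$ if $\kappa=0$. The constants in this section may depend on $a_0$ and on the exponents, but not otherwise on $\kappa$, $a$ or $m$.

\subsection{Spectral theory}
Let $\tau=a/(\kappa+\gamma)\in[0,a_0]$, with $\tau=0$ if $\kappa=0$. Then
\begin{equation}\label{tau}
a\tau=\kappa-\gamma,\qquad a=\tau(\kappa+\gamma).
\end{equation}
Hence, for any $v$ of class $C^1$ and $w=d^0v$,
\begin{equation}\label{diag}
\Big(\partial_r+\frac\gamma r\Big)(v_1+\tau v_2)=w_2-\tau w_1,\qquad
\Big(\partial_r-\frac\gamma r\Big)(\tau v_1+v_2)=\tau w_2-w_1 .
\end{equation}

Let $\xi\ge0$ and $E=\sqrt{\xi^2+m^2}$. For $\psi=(F,G)$, the equation $d\psi=E\psi$ reads
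\[
F'=-\frac{\kappa F+aG}r+(E+\mu)G,\qquad G'=\frac{aF+\kappa G}r-(E-\mu)F .
\]
By \eqref{tau}, the functions $f=F+\tau G$ and $h=(E+\mu)G-\tau(E-\mu)F$ then solve
\begin{equation}\label{fh}
f'+\frac\gamma rf=h,\qquad h'-\frac\gamma rh=\Big(\frac{2aE}r-\xi^2\Big)f .
\end{equation}
The map $(F,G)\mapsto(f,h)$ has determinant $\lambda=E+\mu+\tau^2(E-\mu)$. If $\xi>0$, then $\lambda>0$ and the two systems are equivalent. Since $d^0\psi=((E-\mu)F,(E+\mu)G)$, expanding the squares gives, for real solutions,
\begin{equation}\label{squares}
\frac{f^2+\xi^{-2}h^2}{\lambda}=\frac{F^2}{E+\mu}+\frac{G^2}{E-\mu}=\frac{|\psi|^2+\xi^{-2}|d^0\psi|^2}{2E}.
\end{equation}

Put $\rho=\xi r$ and $\eta=aE/\xi\ge0$. As a system for $(f,h/\xi)$, \eqref{fh} becomes
\begin{equation}\label{yY}
y'+\frac\gamma\rho y=Y,\qquad Y'-\frac\gamma\rho Y=\Big(\frac{2\eta}\rho-1\Big)y .
\end{equation}
Eliminating $Y$ gives $y''=(U-1)y$ with $U=\gamma(\gamma+1)\rho^{-2}+2\eta\rho^{-1}$. Let $y=c_0\rho^{\gamma+1}(1+O(\rho))$, with $c_0>0$, be the power series solution at the origin, and set
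\[
M=(y^2+Y^2)^{1/2}.
\]
The next lemma, proved in Subsection \ref{odeproof}, contains all the bounds we need.

\begin{lemma}\label{ode}
Let $\gamma,\eta\ge0$. One can choose $c_0$, continuously in $\eta$, so that $M(\rho)\to1$ as $\rho\to\infty$, locally uniformly in $\eta$. With this choice, for all $R>0$ and $0\le\delta\le\min\{\gamma,1\}$,
\begin{equation}\label{bounds}
\int_0^RM^2\,d\rho\le2R,\qquad\qquad
M(\rho)\le\begin{cases}6\rho^{\delta}&\text{if }\rho\le1,\\ 6\rho^{1/3}&\text{if }\rho\ge1.\end{cases}
\end{equation}
\end{lemma}

\begin{definition}
For $\xi>0$, let $\psi(\xi,r)$ be the solution of $d\psi=E\psi$ with $(f,h/\xi)=\sqrt{\lambda/(\pi E)}\,(y,Y)(\xi r)$. For $v\in C_c((0,\infty);\C^2)$ we set
\[
\PP v(\xi)=\int_0^\infty\psi(\xi,r)^Tv(r)\,dr .
\]
\end{definition}

Note that $\psi$ depends on $(\xi,r,\mu)$ only through $\xi r$ and $\mu/\xi$. By \eqref{squares},
\begin{equation}\label{key}
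|\psi(\xi,r)|^2+\xi^{-2}|d^0\psi(\xi,r)|^2=\frac2\pi M(\xi r)^2 .
\end{equation}
The function $M$ also depends on $\xi$ through $\eta$, but the bounds \eqref{bounds} do not.

\begin{proposition}\label{expansion}
The map $\PP$ extends to a bounded operator from $L^2(dr;\C^2)$ to $L^2((0,\infty),d\xi)$. For every bounded Borel function $\varphi$,
\[
\PP^*\PP=\chi_{[m,\infty)}(d),\qquad \PP\varphi(d)=\varphi(E)\PP .
\]
\end{proposition}

This is the classical eigenfunction expansion (see e.g.\ \cite{GTV}). It is usually written with special functions, so we verify it in the present normalization in Subsection \ref{expproof}.

\subsection{Generalized Strichartz estimates}
Identity \eqref{key} controls $d^0\psi$ rather than $\partial_r\psi$. This is enough, because the Sobolev inequality holds with $d^0$ in place of $\partial_r$, uniformly in $\kappa$.

\begin{lemma}\label{sob}
For $v\in C^1((0,\infty);\C^2)$ and $R>0$,
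\[
\sup_{[R,2R]}|v|^2\lesssim\int_{R/2}^{3R}\big(R^{-1}|v|^2+|v|\,|d^0v|\big)\,dr .
\]
\end{lemma}

\begin{proof}
Let $g_1=v_1+\tau v_2$ and $g_2=\tau v_1+v_2$. As $\gamma\ge0$, \eqref{diag} gives
\[
(|g_1|^2)'\le4|v|\,|d^0v|,\qquad (|g_2|^2)'\ge-4|v|\,|d^0v| .
\]
Fix $r\in[R,2R]$. Integrate the first inequality from $r_1\in[R/2,R]$ to $r$, and the second from $r$ to $r_2\in[2R,3R]$. Then average over $r_1,r_2$ and use $(1-a_0)^2|v|^2\le|g_1|^2+|g_2|^2\le4|v|^2$.
\end{proof}

Now let $2\le p\le\infty$, $2\le q<\infty$ and $0\le\delta\le\min\{\gamma,1\}$. With $s$ as in \eqref{main}, set
\[
b=(n-1)\Big(\frac12-\frac1q\Big),\qquad \omega(\xi)=E^{\frac1p}\xi^{s},
\]
and assume that
\begin{equation}\label{range}
\frac1p<b<\delta+\frac1q .
\end{equation}

\begin{lemma}\label{loc}
There is $\epsilon=\epsilon(n,p,q,\delta)>0$ with the following property. If $N,R>0$, $c\in L^2(N,2N)$ and $v(t,r)=\int_N^{2N}e^{itE}\psi(\xi,r)c(\xi)\,d\xi$, then
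\[
\|r^{-b}v\|_{L^p_tL^q_{dr}[R,2R]}\lesssim\min\{NR,(NR)^{-1}\}^{\epsilon}\,\omega(N)\,\|c\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The claim is invariant under $(t,r,\xi,m)\mapsto(Nt,Nr,\xi/N,m/N)$, because $s+\frac1p=b+\frac12-\frac1p-\frac1q$. So let $N=1$ and $\|c\|_{L^2}=1$. Put $T=\sqrt{1+m^2}$, so that $\omega(1)=T^{1/p}$, and write $\|\cdot\|_{p,q}$ for the norm of $L^p_tL^q_{dr}[R,2R]$.

\emph{Step 1: local energy.} On $[1,2]$ we have $d\xi/dE=E/\xi\le T$. Plancherel's theorem in $t$, followed by \eqref{key} and \eqref{bounds}, gives
\begin{equation}\label{le}
\int_\R\int_0^{3R}\big(|v|^2+|d^0v|^2\big)\,dr\,dt\lesssim T\sup_{1\le\xi\le2}\int_0^{3R}M(\xi r)^2\,dr\lesssim TR\min\{1,R\}^{2\delta}.
\end{equation}

\emph{Step 2: $R\le1$.} By \eqref{le} and Lemma \ref{sob}, $\|v\|_{2,\infty}\lesssim T^{1/2}R^\delta$. By \eqref{key} and the pointwise bound in \eqref{bounds}, $\|v\|_{\infty,\infty}\lesssim R^\delta$. Hence
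\[
\|v\|_{p,q}\le R^{\frac1q}\|v\|_{p,\infty}\lesssim T^{\frac1p}R^{\delta+\frac1q}.
\]
This is the claim, since $\delta+\frac1q>b$.

\emph{Step 3: $R\ge1$.} The same arguments, together with $\|\PP^*\|\le1$, give
\[
\|v\|_{2,2}+\|v\|_{2,\infty}\lesssim(TR)^{\frac12},\qquad \|v\|_{\infty,2}\le1,\qquad \|v\|_{\infty,\infty}\lesssim R^{\frac13}.
\]
Let $\vartheta=1-\frac2p-\frac2q$. If $\vartheta\le0$, H\"older's inequality yields
\[
\|v\|_{p,q}\le\|v\|_{2,2}^{-\vartheta}\,\|v\|_{2,\infty}^{1-\frac2q}\,\|v\|_{\infty,2}^{1-\frac2p}\lesssim T^{\frac1p}R^{\frac1p},
\]
and $\frac1p<b$. If $\vartheta>0$, it yields
\[
\|v\|_{p,q}\le\|v\|_{2,\infty}^{\frac2p}\,\|v\|_{\infty,2}^{\frac2q}\,\|v\|_{\infty,\infty}^{\vartheta}\lesssim T^{\frac1p}R^{\frac1p+\frac\vartheta3},
\]
and $\frac1p+\frac\vartheta3<\frac1p+\frac\vartheta2=\frac12-\frac1q\le b$.
\end{proof}

\begin{proposition}\label{radial}
Assume \eqref{range} and let $v_0=\chi_{[m,\infty)}(d)v_0$. Then
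\begin{equation}\label{radest}
\|r^{-b}e^{itd}v_0\|_{L^p_tL^q_{dr}}\lesssim\big\||d|^{\frac1p}(d^2-m^2)^{\frac s2}v_0\big\|_{L^2}.
\end{equation}
If $a=0$, this holds for all $v_0\in L^2$.
\end{proposition}

\begin{proof}
For $N\in2^\Z$ let $c_N=\chi_{[N,2N)}\PP v_0$. By Proposition \ref{expansion}, $e^{itd}v_0=\sum_N\PP^*(e^{itE}c_N)$, with convergence in $L^\infty_tL^2_{dr}$. Using $p,q\ge2$ and Lemma \ref{loc}, and then Young's inequality on $2^\Z$, we get
\begin{align*}
\|r^{-b}e^{itd}v_0\|^2_{L^p_tL^q_{dr}}
&\lesssim\sum_{R\in2^\Z}\Big(\sum_{N\in2^\Z}\min\{NR,(NR)^{-1}\}^\epsilon\,\omega(N)\|c_N\|_{L^2}\Big)^2\\
&\lesssim\sum_{N\in2^\Z}\omega(N)^2\|c_N\|_{L^2}^2\lesssim\|\omega\,\PP v_0\|_{L^2}^2 .
\end{align*}
By Proposition \ref{expansion} again, this is \eqref{radest}.

If $a=0$, then $\sigma_3$ preserves the domain and anticommutes with $d^0$. Thus $d^2=(d^0)^2+m^2$, and $d$ has no spectrum in $(-m,m)$. Also $\sigma_3d\sigma_3=-(d^0-\mu\sigma_3)$, so the estimate for negative energies is the one for positive energies with $\mu$ and $t$ reversed.
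\end{proof}

\section{The three models: proof of Theorems \ref{free}, \ref{AB} and \ref{DC}}\label{models}

For $(p,q)=(\infty,2)$, \eqref{main} is the conservation of the $L^2$ norm. Consider any other admissible pair, so that $\frac1p<b$. Expand $u_0$ as in \eqref{dec}, and let $d_k$ be the operator \eqref{rad} in the channel $k$. Orthonormality and Minkowski's inequality give
\[
\|e^{itH}u_0\|^2_{L^p_tL^q_{r^{n-1}dr}L^2_\theta}\le\sum_k\|r^{-b}e^{itd_k}v_k\|^2_{L^p_tL^q_{dr}} .
\]
We apply Proposition \ref{radial} to each term, with $a_0=|\nu|$ for $\D_{DC}$ and $a_0=0$ otherwise. Summing over $k$ gives \eqref{main}, provided there is $\delta\in[0,1]$ such that $\delta\le\gamma$ in every channel present in $u_0$ and
\begin{equation}\label{last}
\delta>b-\frac1q=\frac{n-1}2-\frac nq .
\end{equation}

$\bullet$ {\bf The free case, and the case $P_{rad}u_0=0$.} In all the channels present, $\gamma\ge\frac{n-1}2$. We take $\delta=\frac{n-1}2$, and \eqref{last} holds for every $q<\infty$.

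$\bullet$ {\bf Aharonov-Bohm.} Here $\gamma=|k+\frac12-\alpha|$. We take $\delta=|\frac12-\alpha|=\frac12-\min\{\alpha,1-\alpha\}$, and \eqref{last} reads $q<q(\alpha)$.

$\bullet$ {\bf Coulomb.} Here $\gamma=\sqrt{k^2-\nu^2}$. We take $\delta=\sqrt{1-\nu^2}$, and \eqref{last} reads $q<q(\nu)$. \qed

\appendix
\section{Auxiliary results}

\subsection{Estimates on the regular solution (proof of Lemma \ref{ode})}\label{odeproof}
Let $Q=y'^2+(1-U)y^2$. From $y''=(U-1)y$ we obtain
\begin{equation}\label{Q}
Q'=-U'y^2\ge0,\qquad (\rho Q)'=y'^2+y^2+\frac{\gamma(\gamma+1)}{\rho^2}\,y^2\ge\frac12M^2 .
\end{equation}
The sign of $Q'$ comes from $\eta\ge0$, that is, from repulsivity and positive energy. As $\rho\to0$ we have $Q-y'^2\to0$, so $Q\ge0$ everywhere.

\emph{Step 1: normalization.} Where $U\le\frac12$ we have $0<y^2+y'^2\le2Q$. Hence $Q'\le-2U'Q$ there, and $Qe^{2U}$ is nonincreasing. So $Q$ has a finite positive limit at infinity, and we choose $c_0$ to make it $1$. Then
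\[
0\le Q\le1\ \text{ on }(0,\infty),\qquad Q\ge e^{-2U}\ \text{ where }U\le\tfrac12 .
\]
Since $\gamma/\rho\le\sqrt U$, it follows that $M^2=1+O(\sqrt U)$ where $U\le\frac12$, with an absolute constant. This gives the locally uniform convergence, and with it the continuity of $c_0$. Integrating \eqref{Q} gives $\int_0^RM^2\le2RQ(R)\le2R$.

\emph{Step 2: $\rho\ge1$.} We claim that $|y'|\le1$ on $(0,\infty)$. The upper limits of $y'^2$ at $0$ and at $\infty$ are at most $1$, since $Q\le1$. At a positive interior maximum of $y'^2$ we have $(U-1)y=y''=0$, and so $y'^2=Q\le1$. This proves the claim.

From $Q\ge0$ we now get $(\gamma y/\rho)^2\le Uy^2\le1+y^2$. Therefore, for all $\rho>0$,
\begin{equation}\label{pt}
|y|\le\rho,\qquad |y|^3\le3\int_0^\rho y^2|y'|\le6\rho,\qquad |Y|\le2+|y| .
\end{equation}
In particular $M\le2+2(6\rho)^{1/3}\le6\rho^{1/3}$ for $\rho\ge1$.

\emph{Step 3: $\rho\le1$.} We have $(y'\sin\rho-y\cos\rho)'=Uy\sin\rho$, so $y'\ge y\cot\rho$ as long as $y$ stays positive. Hence $y$, $y'$ and $Y$ are positive on $(0,1]$. By \eqref{yY} and \eqref{pt},
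\[
(\rho^{-\delta}Y)'=\rho^{-\delta}\Big(\frac{\gamma-\delta}\rho Y+\frac{2\eta}\rho y-y\Big)\ge-\rho^{1-\delta}\ge-1 .
\]
Thus $\rho^{-\delta}Y(\rho)\le Y(1)+1\le4$. As $y\le\rho\le\rho^\delta$, we conclude that $M\le5\rho^\delta$. \qed

\subsection{The eigenfunction expansion (proof of Proposition \ref{expansion})}\label{expproof}
We use the standard device of truncating the potential. Let $d_L$ be obtained from $d$ by deleting the terms $a/r$ and $\kappa/r$ on $r>L$. Then $\|d-d_L\|\le2\kappa/L$.

For $\Im z>0$ consider two solutions of $d_Lv=zv$. The first, $\Phi$, is the power series solution $r^\gamma((-\tau,1)+O(r))$ at the origin. It satisfies the boundary condition, is entire in $z$, and is real for real $z$. The second, $\Theta$, equals $e^{i\xi r}(z+\mu,i\xi)$ on $r\ge L$, where $\xi^2=z^2-m^2$ and $\Im\xi>0$. With the Wronskian $W=\Theta_1\Phi_2-\Theta_2\Phi_1$, the kernel of $(d_L-z)^{-1}$ is
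\[
W^{-1}\Theta(r)\Phi(r')^T\quad(r>r'),\qquad W^{-1}\Phi(r)\Theta(r')^T\quad(r<r').
\]
It extends continuously to $z=E>m$, because there
\[
|W|^2=\xi^2\Phi_1(L)^2+(E+\mu)^2\Phi_2(L)^2>0 .
\]

At such a point we may rescale $\Phi$ so that $\Phi=\psi$ on $(0,L]$. Then \eqref{squares} and \eqref{key} give $|W|^2=(E+\mu)\xi^2M(\xi L)^2/(\pi E)$. The real solutions $\Re(\Theta/W)$ and $\Im(\Theta/W)$ have Wronskians $1$ and $0$ with $\Phi$. So $\Im(\Theta/W)$ is a multiple of $\Phi$, and the factor is their mutual Wronskian,
\[
\frac{\Im(\overline{\Theta}_1\Theta_2)}{|W|^2}=\frac{(E+\mu)\xi}{|W|^2}=\frac{\pi E}{\xi\,M(\xi L)^2}.
\]
For $v\in C_c((0,L);\C^2)$ and $\varphi\in C_c(m,\infty)$, Stone's formula and $E\,dE=\xi\,d\xi$ now give
\[
\langle\varphi(d_L)v,v\rangle=\int_0^\infty\varphi(E)\,\frac{|\PP v(\xi)|^2}{M(\xi L)^2}\,d\xi .
\]
Let $L\to\infty$. Then $\varphi(d_L)\to\varphi(d)$ in norm, and $M(\xi L)\to1$ locally uniformly in $\xi>0$. Hence $\PP$ is bounded, and $\PP^*\varphi(E)\PP=(\varphi\chi_{(m,\infty)})(d)$ for all bounded Borel $\varphi$. Expanding $\|\PP\varphi(d)v-\varphi(E)\PP v\|^2$ with this identity gives zero.

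It remains to check that $m$ is not an eigenvalue. An eigenfunction would be a multiple of the solution $r^\gamma((-\tau,1)+O(r))$ of $dv=mv$. For this solution $r^{-\gamma}h\to\lambda$ and $r^\gamma f\to0$ at the origin, and \eqref{fh} reads
\[
(r^\gamma f)'=r^\gamma h,\qquad (r^{-\gamma}h)'=2am\,r^{-\gamma-1}f .
\]
If $\lambda>0$, then $f$ and $h$ stay positive and $h\ge\lambda r^\gamma$. If $\lambda=0$, then $a=0$, $\mu=-m$, and the solution is $(0,r^\kappa)$. In neither case is it in $L^2$. \qed

\subsection{On the exponents}\label{examples}
The two examples below justify Remark \ref{reading}. They play no role in the proofs above.

\emph{Scaling.} In one channel take $v_0=\PP^*c$, with $c=N^{-1/2}\chi_{[N,(1+\epsilon)N]}$ and $\epsilon$ small and fixed. The function $\psi(N\xi,r/N)$ has a nonzero locally uniform limit as $N\to\infty$, and also as $N\to0$ if $a=0$. In these regimes $|e^{itd}v_0|\gtrsim N^{1/2}$ for $|t|\le N^{-2}\sqrt{N^2+m^2}$ and $Nr$ in a fixed interval. So the left side of \eqref{main} is $\gtrsim\omega(N)$, while $\|v_0\|_{L^2}\le1$. Thus the high energy exponent in \eqref{lowhigh} cannot be lowered. Also, for $\D$ the low energy norm cannot be replaced by the $L^2$ norm when $s<0$.

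\emph{A slow wave packet for $\D_{DC}$.} Take $\kappa=1$, $\mu=m$, $a=-\nu$ and $R$ large. Let $m\ddot x=a/x^2$ with $x(0)=R$ and $\dot x(0)=0$, and let $\dot S=\frac m2\dot x^2-a/x$. For $|t|\le R^{3/2}$ we have $x\simeq R$ and $|\dot x|\lesssim R^{-1/2}$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\|\zeta\|_{L^2}=1$, and form the usual coherent state
\[
\phi=R^{-\frac38}\zeta\Big(\frac{r-x}{R^{3/4}}\Big)e^{i(m\dot x(r-x)+S)},\qquad
w=e^{-imt}\Big(\phi,\ \frac{\phi'+\phi/r}{2m}\Big).
\]
Expanding $a/r$ to first order about $x$ shows that $i\phi_t+\frac1{2m}\phi''-\frac ar\phi=O(R^{-3/2})$ in $L^2$. The terms $\phi_t'$, $\phi'/r$, $\phi_t/r$ and $\phi/r^2$ obey the same bound. Hence $\|(i\partial_t-d)w\|_{L^2}\lesssim R^{-3/2}$.

Moreover $\|(d-m)w(0)\|_{L^2}\lesssim R^{-1}$, and by Sommerfeld's formula $d$ has no spectrum in $[0,m)$ (see \cite[Section 7.4]{Th}). So $v_0=\chi_{[m,m+1]}(d)w(0)$ differs from $w(0)$ by $O(R^{-1})$. By Duhamel's formula, for $|t|\le\epsilon R^{3/2}$ the solution $e^{-itd}v_0$ has $L^2$ norm at least $\frac12$ on $|r-x(t)|\le R^{3/4}$. H\"older's inequality then gives
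\[
\|r^{-b}e^{itd}v_0\|_{L^2_tL^q_{dr}}\gtrsim R^{\frac34-\frac{11}4(\frac12-\frac1q)} .
\]
This is unbounded for $4<q<\frac{22}5$, although $\|v_0\|_{L^2}\lesssim1$.

\end{document}
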